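\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{ethm}{Theorem}
\newtheorem{ecor}[ethm]{Corollary}
\newtheorem{elem}[ethm]{Lemma}
\theoremstyle{definition}
\newtheorem{edefi}[ethm]{Definition}
\newtheorem{erem}[ethm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}

\title{Convexity along entropic interpolations\\ by reflection and dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ripani proved that the exponential entropy is concave along entropic interpolations in $\R^n$. We give a proof in which nothing is differentiated. Reflecting the midpoint of a Brownian bridge shows that the entropy is midpoint convex, and dilating the endpoints brings in the dimension. The marginals only need finite entropy and finite second moment. We also prove the companion theorem, on the derivative of the entropic cost along the heat flow, without duality, the Benamou--Brenier formula or $\Gamma_2$ calculus.
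\end{abstract}

\noindent\textbf{R\'esum\'e.} Nous donnons une preuve sans aucune d\'erivation du th\'eor\`eme de Ripani sur la concavit\'e de l'entropie exponentielle. Elle repose sur une r\'eflexion du point milieu d'un pont brownien et sur une dilatation de ses extr\'emit\'es. Un argument d'enveloppe fournit ensuite la d\'eriv\'ee du co\^ut entropique le long du flot de la chaleur.

\section{Introduction}

Convexity of the entropy along a curve of measures is usually established by computing a second derivative. For entropic interpolations in $\R^n$, we show that two symmetries of the Brownian bridge can replace this computation. We identify absolutely continuous measures with their densities and write
$$
H(\mu)=\int\mu\log\mu\,dx
$$
for the entropy relative to the Lebesgue measure.

\subsubsection*{Context of the Wasserstein space}

$\bullet$ McCann~\cite{McC97} discovered that $H$ is convex along $W_2$-geodesics. This is the entropic counterpart of the multiplicative form of the Brunn--Minkowski inequality.

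\smallskip\noindent
$\bullet$ The additive form corresponds to the concavity of $e^{-H/n}$, which Erbar, Kuwada and Sturm~\cite{EKS15} use to characterize the $CD(0,n)$ condition. For subsets of $\R^n$, the additive form follows from the multiplicative one by dilating the two sets, see~\cite{Gar02}.

\subsubsection*{Context of the Schr\"odinger problem}

$\bullet$ L\'eonard~\cite{Leo17} computed the first two derivatives of $H$ along an entropic interpolation $(\mu_s)_{0\le s\le1}$. The second is an integral of $\Gamma_2$ terms, so $s\mapsto H(\mu_s)$ is convex.

\smallskip\noindent
$\bullet$ Ripani~\cite{Rip19} proved two theorems. The first says that
\begin{equation}\label{intro}
[0,1]\ni s\mapsto e^{-H(\mu_s)/n}\quad\text{is concave}
\end{equation}
when $\mu_0,\mu_1\in C_c^\infty(\R^n)$. It parallels Costa's theorem for the heat flow~\cite{Cos85}, and is deduced from L\'eonard's formulas and the $CD(0,n)$ inequality. The second gives the derivative of the entropic cost along the heat flow. Its proof uses the dual and Benamou--Brenier formulations of the cost, a further $\Gamma_2$ computation, and L\'eonard's formulas again.

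\smallskip\noindent
$\bullet$ The later extensions and variants of~\eqref{intro} that we know of, in Otto calculus~\cite{GLR}, for the entropy power~\cite{Tam} and in matrix form~\cite{She}, also rest on second derivatives. Justifying these derivatives takes some work, see~\cite{GLRT20}. Derivatives of the cost along other curves are studied in~\cite{Cle} (at almost every time) and in~\cite{CCL} (on compact domains).

\bigskip

Our purpose is to give simpler proofs of both theorems of~\cite{Rip19}. The only inequality behind our proof of~\eqref{intro} is the nonnegativity of conditional mutual information, so no question of regularity arises (Theorem~\ref{concavity}). For the second theorem we write the cost as a minimum, over a fixed compact set, of functions that are affine in $\sqrt t$ (Theorem~\ref{regularity}). Both statements come out slightly stronger than the original ones. From the theory of the Schr\"odinger problem we use only the description of its minimizer, which is needed to define the interpolation.

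Several ideas are borrowed. Trading two endpoints for two opposite midpoints is the device used by Ollivier and Villani~\cite{OV12} on the discrete hypercube; see also~\cite[Sect.~3]{Yan} for related computations with conditional entropies. Bou-Rabee~\cite[Prop.~3.1]{Bou} applies strong subadditivity of entropy to a Brownian bridge to prove a different inequality. Our dilation step imitates the classical argument for sets recalled above, and dilations are combined with displacement convexity in~\cite{CG03}. The differentiation of a minimum follows Danskin~\cite{Dan66}. What we add for~\eqref{intro} consists of two observations: the Markov property is exactly what closes the reflection argument, and the dilated bridge passes through the same measures as the original one.

Section~\ref{setting} collects the definitions. Section~\ref{results} proves the two theorems and, for completeness, recovers the EVI and contraction inequalities of~\cite{Rip19}.

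\section{Setting}\label{setting}

For a square integrable random vector $U$, let $h(U)=-H(\mathrm{Law}(U))\in[-\infty,\infty)$ be its differential entropy. We use the following textbook facts~\cite{CT06}. If $L$ is linear and invertible, then $h(LU)=h(U)+\log|\det L|$. If $h(U)$ is finite, then by subadditivity every subvector of $U$ has finite entropy. If $h(U,V,W)$ is finite, then
\begin{equation}\label{ssa}
h(U,V,W)+h(V)\le h(U,V)+h(V,W),
\end{equation}
with equality when $U$ and $W$ are conditionally independent given $V$. Indeed, the difference between the two sides is the conditional mutual information $I(U;W\,|\,V)$. Here $I(U;W)$ denotes the relative entropy of the law of $(U,W)$ with respect to the product of its marginals.

\subsubsection*{The reference path measure}

Let $p_t(x)=(2\pi t)^{-n/2}e^{-|x|^2/2t}$ and $T_tf=p_t*f$, with $T_0f=f$. For $\e>0$, let $R^\e$ be the law on $C([0,1],\R^n)$ of the Brownian motion with generator $\e\Delta/2$ started from the Lebesgue measure. We put $R=R^1$. The two endpoints have joint law $R_{01}=p_1(y-x)\,dxdy$ under $R$.

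\subsubsection*{Entropic cost}

Let $\Pi$ be the set of probability densities on $\R^n$ with finite entropy and finite second moment. For $u,v\in\Pi$, the Schr\"odinger problem is to minimize the relative entropy $H(P|R)$ over path probabilities with $P_0=u$ and $P_1=v$. The entropic cost is
$$
\A(u,v)=\min_P H(P|R)-\tfrac12\,[H(u)+H(v)].
$$
We take the following for granted (see~\cite[Sect.~2]{Leo14}, \cite{RT93}, \cite[Sect.~4]{Nut22}). The minimum is finite and equals the minimum of $H(\pi|R_{01})$ over the couplings $\pi$ of $u$ and $v$. Both minimizers are unique, and they are
\begin{equation}\label{minimizer}
\hat P=f(X_0)g(X_1)\,R,\qquad \hat\pi=f(x)g(y)\,R_{01}
\end{equation}
for some measurable $f,g\ge0$. In particular $u=fT_1g$ and $v=gT_1f$ almost everywhere.

If $(X,Y)$ has law $\pi$, then $H(\pi|R_{01})=-h(X,Y)+\frac12\E|X-Y|^2+\frac n2\log2\pi$. Hence $\hat\pi$ has finite entropy, and
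\begin{equation}\label{static}
\A(u,v)=\min_{X\sim u,\ Y\sim v}\Big\{I(X;Y)+\tfrac12\E|X-Y|^2\Big\}+\tfrac12\,[H(u)+H(v)]+\tfrac n2\log2\pi .
\end{equation}

\subsubsection*{Entropic interpolations}

The entropic interpolation between $u$ and $v$ is the flow of marginals $\mu_s=\hat P_s=T_sf\,T_{1-s}g$. We shall need to vary the diffusion coefficient.

\begin{edefi}
An \emph{$\e$-bridge} is a process $(X_s)_{0\le s\le1}$ with law $f(X_0)g(X_1)R^\e$, for some measurable $f,g\ge0$, such that $(X_0,X_1)$ is square integrable and has finite entropy.
\end{edefi}

Thus $\hat P$ is the law of a $1$-bridge. Expanding the square in $p_\e(y-x)$, we see that the condition on the law means that $(X_0,X_1)$ has a density of the form
\begin{equation}\label{endpoints}
F(x)\,G(y)\,e^{x\cdot y/\e},
\end{equation}
and that
\begin{equation}\label{bridge}
X_s=(1-s)X_0+sX_1+\sqrt\e\,B_s,
\end{equation}
where $B$ is a standard Brownian bridge independent of $(X_0,X_1)$. Recall that $B_s$ is a centered Gaussian vector with covariance $s(1-s)\,\mathrm{Id}$.

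For $s_1<\dots<s_k$, the vector $(X_{s_1},\dots,X_{s_k})$ has finite entropy. Indeed, after the times $0$ and $1$ are added if necessary, it is an invertible linear image of $(X_0,X_1)$ and an independent nondegenerate Gaussian vector. Its density is
$$
T_{\e s_1}f(x_1)\,\prod_{i<k}p_{\e(s_{i+1}-s_i)}(x_{i+1}-x_i)\;T_{\e(1-s_k)}g(x_k).
$$
This formula shows that $X$ is Markov. It also shows that the \emph{restriction} $(X_{(1-s)r+st})_{0\le s\le1}$ of $X$ to an interval $[r,t]$ is an $\e(t-r)$-bridge.

\section{Main results}\label{results}

The first theorem is stated in~\cite{Rip19} for $\mu_0,\mu_1\in C_c^\infty(\R^n)$.

\begin{ethm}[Concavity of exponential entropy]\label{concavity}
Let $(\mu_s)_{0\le s\le1}$ be the entropic interpolation between $\mu_0,\mu_1\in\Pi$. Then $s\mapsto e^{-H(\mu_s)/n}$ is concave on $[0,1]$.
\end{ethm}

\begin{proof}
Write $N(U)=e^{h(U)/n}$ for $U$ with values in $\R^n$, so that $N(aU)=aN(U)$ for $a>0$. Since restrictions of bridges are bridges, it suffices to show that every $\e$-bridge, for every $\e>0$, satisfies
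\begin{equation}\label{BM}
N(X_s)\ge(1-s)N(X_0)+sN(X_1),\qquad 0<s<1.
\end{equation}

\emph{Reflection.} Let $M=X_{1/2}$ and $M'=X_0+X_1-M$. Passing from $M$ to $M'$ changes the sign of $B_{1/2}$ in~\eqref{bridge}, so $(X_0,M',X_1)$ has the same law as $(X_0,M,X_1)$. The triples $(X_0,M,X_1)$, $(M,X_0,M')$ and $(M,X_1,M')$ are related by linear maps of determinant $\pm1$, so they have the same entropy $S$. Apply~\eqref{ssa} to each of them, with equality for the first by the Markov property:
\begin{align*}
S+h(M)&=h(X_0,M)+h(M,X_1),\\
S+h(X_0)&\le2\,h(X_0,M),\\
S+h(X_1)&\le2\,h(M,X_1).
\end{align*}
Therefore $h(X_0)+h(X_1)\le2h(X_{1/2})$. Applied to the restrictions of $X$, this says that $s\mapsto h(X_s)$ is midpoint concave. By induction,
\begin{equation}\label{mult}
N(X_\lambda)\ge N(X_0)^{1-\lambda}N(X_1)^\lambda\qquad\text{for every dyadic }\lambda\in(0,1).
\end{equation}

\emph{Dilation.} Fix $s\in(0,1)$ and a dyadic $\lambda\in(0,1)$, and put
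$$
a=\frac{1-s}{1-\lambda},\qquad b=\frac s\lambda .
$$
The pair $(aX_0,bX_1)$ has a density of the form~\eqref{endpoints} with $ab\e$ in place of $\e$. It is thus the pair of endpoints of an $ab\e$-bridge, whose position at time $\lambda$ is
$$
(1-s)X_0+sX_1+\sqrt{ab\e}\,B_\lambda .
$$
This vector has the law of $X_s$, because $ab\,\lambda(1-\lambda)=s(1-s)$. So~\eqref{mult} for the new bridge reads
$$
N(X_s)\ge\Big(\frac{(1-s)N(X_0)}{1-\lambda}\Big)^{1-\lambda}\Big(\frac{sN(X_1)}{\lambda}\Big)^{\lambda}.
$$
Let $\Sigma$ be the right-hand side of~\eqref{BM}, and let $\lambda$ tend to $sN(X_1)/\Sigma$ through dyadic numbers. Both fractions tend to $\Sigma$, which proves~\eqref{BM}.
\end{proof}

\begin{erem}
Not even the continuity of $s\mapsto H(\mu_s)$ was needed, since $s$ stays fixed while $\lambda$ varies. On the other hand, both steps use the linear structure of $\R^n$. Unlike the $\Gamma_2$ method, they do not carry over to Riemannian manifolds.
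\end{erem}

We turn to the entropic cost. Let $\mathcal S_+$ be the set of nonnegative Schwartz functions on $\R^n$. For a smooth $w\ge0$, let $j(w)=|\nabla w|^2/w$ on $\{w>0\}$, and $j(w)=0$ on $\{w=0\}$, where $\nabla w$ vanishes. The Fisher information is $J(w)=\int j(w)\,dx$.

\begin{ethm}[Regularity of the entropic cost]\label{regularity}
Let $u,v$ be probability densities such that either
\begin{itemize}
\item[(a)] $u=fT_1g$ and $v=gT_1f$ for some $f,g\in\mathcal S_+$, or
\item[(b)] $u,v\in C_c^\infty(\R^n)$.
\end{itemize}
Let $(\mu_s)$ be their entropic interpolation. Then $t\mapsto\A(u,T_tv)$ is $C^1$ on $[0,\infty)$, $s\mapsto H(\mu_s)$ is $C^1$ on $[0,1]$, and
\begin{equation}\label{identity}
\frac d{dt}\Big|_{t=0}\A(u,T_tv)=-\frac12\,\frac d{ds}\Big|_{s=1}H(\mu_s).
\end{equation}
\end{ethm}

In~\cite{Rip19}, case (a) also requires a Gaussian lower bound on $f$ and $g$, and the conclusion in case (b) is the inequality $\le$ for the upper derivative at $t=0$.

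\begin{proof}
Case (b) is contained in case (a). Indeed, take $f,g$ from~\eqref{minimizer}. As $T_1f$ and $T_1g$ are locally bounded away from zero, $f=u/T_1g$ and $g=v/T_1f$ are bounded with compact support. Then $T_1f$ and $T_1g$ are smooth, so $f,g\in C_c^\infty(\R^n)$.

In case (a) we have $u,v\in\mathcal S_+$, and $\pi=f(x)g(y)R_{01}$ is the optimal coupling. This is because every coupling $\pi'$ satisfies $H(\pi'|R_{01})=H(\pi'|\pi)+\int u\log f+\int v\log g$, where both integrals are finite.

By~\eqref{static} there is a constant $c$ such that
\begin{equation}\label{split}
\A(u,T_tv)=c+\frac{nt}2+\frac12H(T_tv)+m(t),\qquad
m(t)=\min_{X\sim u,\ W\sim T_tv}\big\{I(X;W)-\E[X\cdot W]\big\}.
\end{equation}
Lemma~\ref{first} below shows that $J(v)<\infty$ and that $t\mapsto H(T_tv)$ is $C^1$ on $[0,\infty)$, with derivative $-J(T_tv)/2$. We now study $m$.

\smallskip
\emph{A fixed set of competitors.} Let $\K$ be the weakly compact set of laws of triples $(X,Y,Z)$ with $X\sim u$ and $(Y,Z)\sim v\otimes p_1$. Then $W=Y+\sqrt tZ$ has law $T_tv$, and
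$$
I(X;Y,Z)=I(X;W)+I(X;Y,Z\,|\,W).
$$
Each coupling of $u$ and $T_tv$ comes from exactly one element of $\K$ for which the last term vanishes, that is, for which $X$ and $(Y,Z)$ are conditionally independent given $W$. Hence
$$
m(t)=\min_\K\Lambda_t,\qquad\Lambda_t=I(X;Y,Z)-\E[X\cdot Y]-\sqrt t\,\E[X\cdot Z],
$$
and the minimizer $\kappa_t$ is unique and has this conditional independence. We write $\E_t$ for the expectation under $\kappa_t$.

On $\K$, the relative entropy $I(X;Y,Z)$ is lower semicontinuous. For $\xi\in L^2(v\otimes p_1;\R^n)$, the functional $\E[X\cdot\xi(Y,Z)]$ is continuous: approximate both factors in $L^2$ by bounded continuous functions, the error being uniform on $\K$ since the marginals are fixed. So every limit point of $\kappa_r$ as $r\to t$ minimizes $\Lambda_t$, and $t\mapsto\kappa_t$ is continuous on $[0,\infty)$. Using $\kappa_r$ as a competitor at time $t$, and $\kappa_t$ at time $r$, we get
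$$
(\sqrt t-\sqrt r)\,\E_r[X\cdot Z]\le m(r)-m(t)\le(\sqrt t-\sqrt r)\,\E_t[X\cdot Z].
$$
Thus $m$ is continuous on $[0,\infty)$, and $m'(t)=-\E_t[X\cdot Z]/(2\sqrt t)$ for $t>0$.

\smallskip
\emph{Integration by parts.} Let $\rho=\nabla v/v\in L^2(v)$. For a test function $\chi$, we integrate by parts in $Z$ and in $Y$, as in~\cite{Bla65}:
$$
\E[Z\chi(W)]=\sqrt t\,\E[\nabla\chi(W)]=-\sqrt t\,\E[\rho(Y)\chi(W)].
$$
This means that $\E[Z+\sqrt t\rho(Y)\,|\,W]=0$. By conditional independence, $m'(t)=\frac12\E_t[X\cdot\rho(Y)]$ for $t>0$. The right-hand side is continuous on $[0,\infty)$, so $m$ is $C^1$ up to $t=0$. By~\eqref{split} the same holds for the cost, and
\begin{equation}\label{derivative}
\frac d{dt}\Big|_{t=0}\A(u,T_tv)=\frac n2+\frac12\,\E[X\cdot\rho(Y)]-\frac14J(v),
\end{equation}
where $(X,Y)$ is the optimal coupling of $u$ and $v$.

\smallskip
\emph{Identification.} Put $\varphi=\log T_1f$ and $\psi=\log g$ on $\{v>0\}$, so that $\rho=\nabla\varphi+\nabla\psi$. Since $(X,Y)$ has density $f(x)p_1(y-x)g(y)$, we have $\E[X|Y]=Y+\nabla\varphi(Y)$. Moreover $\E[Y\cdot\rho(Y)]=-n$. Hence~\eqref{derivative} equals
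$$
\int\Big(\frac12\nabla\varphi\cdot\rho-\frac14|\rho|^2\Big)v\,dx
=\frac14\int\big(|\nabla\varphi|^2-|\nabla\psi|^2\big)v\,dx
=\frac14\int\big(g\,j(T_1f)-T_1f\,j(g)\big)\,dx .
$$
By Lemma~\ref{first} at $s=1$, this is the right-hand side of~\eqref{identity}.
\end{proof}

The lemma is L\'eonard's formula for the first derivative~\cite{Leo17}, which for $g=1$ is de Bruijn's identity. We include a proof that covers the endpoints. A similar regularization is used in~\cite{GLRT20}.

\begin{elem}\label{first}
Let $f\in\mathcal S_+$, and let $g\in\mathcal S_+$ or $g=1$, with $\int fT_1g=1$. Put $f_s=T_sf$, $g_s=T_{1-s}g$ and $\mu_s=f_sg_s$. Then $J(f)<\infty$, and $s\mapsto H(\mu_s)$ is $C^1$ on $[0,1]$ with
$$
\frac d{ds}H(\mu_s)=\int k_s\,dx,\qquad k_s=\frac12\big(f_s\,j(g_s)-g_s\,j(f_s)\big).
$$
\end{elem}

\begin{proof}
We start with Glaeser's estimate~\cite{Gla63}. Let $w\ge0$ be smooth with $w(x)>0$, and let $C_x=w(x)+\sup_{|y-x|\le1}\|\nabla^2w(y)\|$. Taylor's formula gives $0\le w(x)-r|\nabla w(x)|+C_xr^2/2$ for $0<r\le1$. The choice $r^2=w(x)/C_x$ yields $j(w)(x)\le9C_x/4$. Consequently $j(f_s)$, $j(g_s)$ and $|k_s|$ are at most $C(1+|x|)^{-n-1}$, uniformly in $s\in[0,1]$.

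For $\delta>0$ let $\eta_\delta(z)=(z+\delta)\log(z+\delta)-\delta\log\delta$, which decreases to $z\log z$ as $\delta\downarrow0$. Since $\partial_s\mu_s=\frac12\nabla\cdot(g_s\nabla f_s-f_s\nabla g_s)$, one integration by parts gives
$$
\frac d{ds}\int\eta_\delta(\mu_s)\,dx=\int\frac{\mu_s}{\mu_s+\delta}\,k_s\,dx .
$$
Integrate in $s$ and let $\delta\downarrow0$. As $\mu_r>0$ for $0<r<1$, we obtain $H(\mu_s)-H(\mu_0)=\int_0^s\!\int k_r\,dx\,dr$.

By dominated convergence, it remains to check that $s\mapsto k_s(x)$ is continuous for almost every $x$. For $j(f_s)(x)$, this is in doubt only at $s=0$ and when $f(x)=0$. At almost every such $x$, the Cauchy--Schwarz inequality gives $0\le j(T_sf)(x)\le T_s(j(f))(x)\to j(f)(x)=0$. The same argument applies to $j(g_s)$ at $s=1$.
\end{proof}

\begin{erem}\label{general}
The proof of the $C^1$ property of the cost and of~\eqref{derivative} used only that $u\in\Pi$ and $v\in\mathcal S_+$. These conditions are preserved by the heat flow.
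\end{erem}

We finish with the two consequences drawn in~\cite{Rip19}.

\begin{ecor}[EVI for the entropic cost]\label{evi}
Let $u\in\Pi$ and let $v\in\mathcal S_+$ be a probability density. For all $t\ge0$,
$$
\frac d{dt}\A(u,T_tv)\le\frac n2\Big(1-e^{-[H(u)-H(T_tv)]/n}\Big).
$$
\end{ecor}

\begin{proof}
Both sides are continuous, so we may assume $t>0$. Let $w=T_tv=e^{-V}$, let $(X,Y)$ be the optimal coupling of $u$ and $w$, and let $\xi_r=rX+\sqrt rZ$, where $Z\sim p_1$ is independent of $(X,Y)$. Inequality~\eqref{BM} at $s=1/(1+r)$, multiplied by $1+r$, reads $N(Y+\xi_r)\ge N(Y)+rN(X)$. Gibbs' inequality $\E V(Y+\xi_r)\ge h(Y+\xi_r)$ then gives
$$
\E\big[V(Y+\xi_r)-V(Y)\big]\ge n\log\big(1+rN(X)/N(Y)\big).
$$
The function $|y|^2/2t-V(y)$ is the logarithm of a Laplace transform, so $\nabla^2V\le\mathrm{Id}/t$. For $r\le1$, the quotient $[V(Y+\xi_r)-V(Y)-\nabla V(Y)\cdot\xi_r]/r$ is therefore at most $(|X|+|Z|)^2/2t$. It tends to $\frac12Z\cdot\nabla^2V(Y)Z$ as $r\to0$. Since $\E\,\Delta V(Y)=J(w)$, Fatou's lemma yields
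$$
\E[X\cdot\nabla V(Y)]+\tfrac12J(w)\ge n\,N(X)/N(Y).
$$
Insert this in~\eqref{derivative}, which applies to the pair $(u,w)$ by Remark~\ref{general}.
\end{proof}

\begin{ecor}[Contraction]
For probability densities $u,v\in\mathcal S_+$ and $\tau>0$,
$$
\A(T_\tau u,T_\tau v)\le\A(u,v)-2n\int_0^\tau\sinh^2\Big(\frac{H(T_tu)-H(T_tv)}{2n}\Big)\,dt .
$$
\end{ecor}

\begin{proof}
This is the usual deduction, as in~\cite{Rip19}. The cost is symmetric by~\eqref{static}, so Corollary~\ref{evi} bounds both partial derivatives of $(r,t)\mapsto\A(T_ru,T_tv)$ by continuous functions. Integrate these bounds along staircase paths from $(0,0)$ to $(\tau,\tau)$ that converge to the diagonal, and use $1-\cosh x=-2\sinh^2(x/2)$.
\end{proof}

\end{document}
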